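# Near-Optimal Fair Selection with Independent Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker selects the candidate with the highest expected value. A designer chooses, separately for each candidate, what is revealed about that candidate's value. The designer's goal is a concave fairness function of the candidates' expected utilities, such as max-min or Nash welfare. This problem is non-convex. The best known polynomial-time guarantee, due to Banerjee, Munagala, Shen and Wang, is a factor $O((\log V)/\varepsilon)$, where values lie in $[1,V]$ and the decision maker may be suboptimal by a factor $1+\varepsilon$. Under the same assumptions, we give a polynomial-time approximation scheme. Its guarantee is purely multiplicative, and it allows $V$ to be exponentially large. We also give an approximation scheme for selecting the top $k$ candidates, for every $k$, whose running time is polynomial when $V$ is bounded.

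## 1 Introduction

Hiring committees, admissions offices and ad platforms usually choose the candidate who looks best. Who looks best depends on what has been disclosed, so the designer of an application form has some control over how the gains from selection are shared.

**Fairness via Independent Signals.** Banerjee, Munagala, Shen and Wang [BMSW24] model this as Bayesian persuasion [KG11]. A sender commits to one signal for each agent, and a receiver selects an agent with the highest posterior mean. As on a real form, an agent's signal may depend only on that agent's own value. They construct a single policy that approximates every symmetric concave fairness function within $O((\log V)/\varepsilon)$, and they show that no single policy achieves a constant factor.

A designer who has settled on one fairness function is not subject to that lower bound. Yet no better guarantee was known for such a designer. We ask:

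> Given a fairness function, can one efficiently find an almost optimal policy that signals independently for each agent?

**Summary of Results.** The answer is yes. For every fixed $\varepsilon>0$ and every nonnegative concave objective, we compute in polynomial time a policy worth a $1-\varepsilon$ fraction of the optimum (Theorem 2.1). As in [BMSW24], our policy may rely on a $(1+\varepsilon)$-approximate receiver and is compared with the best policy for an exact receiver.

The same paper asks for an algorithm when the receiver selects the top $k$ agents. For independent signals, Theorem 2.2 gives a $1-\varepsilon$ guarantee for every $k$. Its running time is polynomial only for bounded $V$.

**Technical Highlight: Locality of Optimal Signals.** The problem reduces to maximizing a weighted sum of utilities. The weights may differ by exponential factors, because the worst-off agent may win only on an exponentially unlikely event. We therefore cannot discard rare events, and every scale of values can matter.

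The proof has two parts. First, we maximize a sum of $d$ products over the agents in time single-exponential in $d$. This handles $O(\log N)$ scales at once, where $N$ is the input length. Second, we show that optimal signals are local. A signal may pool values that are exponentially far apart, but only if little utility is earned at the scales in between. A recursion can then treat $O(\log N)$ scales explicitly and replace each stretch between them by one product.

### 1.1 Related Work

**Fair Persuasion.** Bai, Munagala, Shen and Zhu [BMSZ25] extend the logarithmic guarantee of [BMSW24] to polymatroid constraints, with an additive error and running time polynomial in $V$. Agents who choose their own signals are studied in [AK20, BMSW25].

**Algorithmic Persuasion.** Dughmi and Xu [DX16] give an additive bicriteria FPTAS when the signal may depend on all values jointly, in which case the problem is a large linear program. The loss from restricting to independent signals is bounded, in other models, in [DX16, MIC25, JWX26].

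The closest algorithmic result is the PTAS of Cai, Li and Wu [CLW24] for jointly designing independent signals and a revenue-optimal auction. Their objective is an expected maximum of virtual values. In our problem, posterior means determine the winner and unrelated weights determine the payoff.

**Techniques.** The geometric bucketing of posterior means comes from [BMSW24]. The reduction to weighted welfare is standard [GLS88, GK07, CDW12]. We also use region growing [LR99], pessimistic estimators [Rag88], randomized discretization as in stochastic knapsack [BGK11, LY13], and Fourier summaries of Bernoulli sums [DKS16].

## 2 Our Model and Results

### 2.1 Signaling Model

There are $n$ agents with independent values $v_j\sim D_j$. Each $D_j$ has finite support in $[1,V]$ and is listed explicitly with rational entries. The input length is $N$, so we may assume $\log_2V\le N$.

A *scheme* maps each $v_j$ to a random signal, independently across agents, and specifies whom to select given the signals. It is *exact* if it always selects an agent with the largest posterior mean. It is *$\varepsilon$-obedient* if the selected agent's posterior mean is always within a factor $1+\varepsilon$ of the largest.

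A *policy* $\Omega$ is a public lottery over schemes. The utility of agent $j$ is
$$U_j(\Omega)=\mathbb E[v_j\cdot\mathbf 1\{j\text{ is selected}\}].$$
Let $\mathcal U$ be the convex set of utility vectors of exact policies.

We assume that every agent is selected with positive probability under full revelation with random tie-breaking. Any other agent is never selected by an exact scheme and can be deleted.

A *fairness function* is a concave, and hence nondecreasing, function $f:\mathbb R^n_{\ge0}\to\mathbb R_{\ge0}$. It need not be symmetric. We assume that its values and supergradients at positive points can be computed in polynomial time.

**Example.** Let $v_1=2$, and let every other value be $1$ or $5$ with equal probability. Each rival can have posterior mean at most $2$ with probability at most $2/3$. Hence $U_1\le2(2/3)^{n-1}$ in every exact policy. An inverse-polynomial additive guarantee says nothing about max-min fairness here.

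### 2.2 Our Results

**Theorem 2.1 (Proved in Section 4).** *For every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm computes an $\varepsilon$-obedient policy $\Omega$ with*
$$f(U(\Omega))\ge(1-\varepsilon)\sup_{u\in\mathcal U}f(u).$$

Taking $f(u)=\min_ju_j/z_j$, any achievable target vector $z$ can be met within a factor $1-\varepsilon$ for all agents at once. The exponent of the running time is $\exp(\mathrm{poly}(1/\varepsilon))$, and we have not tried to optimize it.

In *top-$k$ selection*, an exact scheme selects $k$ agents with the largest posterior means. In an $\varepsilon$-obedient scheme, no unselected agent's posterior mean exceeds $1+\varepsilon$ times that of a selected agent.

**Theorem 2.2 (Proved in Section 5).** *For top-$k$ selection, with $k$ part of the input, the guarantee of Theorem 2.1 can be achieved in time $N^{O_\varepsilon(1+\log V)}$.*

Throughout, $\varepsilon\le1/10$ is rational, and constant multiples of $\varepsilon$ are removed by rescaling at the end. By padding, $N$ exceeds any required constant depending on $\varepsilon$. Logarithms and exponentials are computed to polynomially many bits. Concave programs over polytopes are solved to the stated additive accuracy by the ellipsoid method [GLS88].

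### 2.3 Reduction to Weighted Welfare

**Lemma 2.3.** *Suppose that for every rational $\lambda\ge0$ we can compute an $\varepsilon$-obedient scheme and its utility vector $U$ with $\langle\lambda,U\rangle\ge(1-\varepsilon)\sup_{u\in\mathcal U}\langle\lambda,u\rangle$. Then polynomially many such calls give an $\varepsilon$-obedient policy worth $(1-O(\varepsilon))\sup_{\mathcal U}f$.*

*Proof.* Given a target $z>0$, we first find either a policy with utilities at least $(1-O(\varepsilon))z$, or a vector $\lambda\ge0$ with $\langle\lambda,u\rangle<\langle\lambda,z\rangle$ for all $u\in\mathcal U$.

Start with $c_j=0$, and call $j$ *live* while $c_j<B:=\varepsilon^{-2}\ln(2n)$. In each round, query $\lambda_j=e^{-\varepsilon c_j}/z_j$ for live $j$ and $\lambda_j=0$ otherwise. If $\langle\lambda,U\rangle<(1-\varepsilon)\langle\lambda,z\rangle$, return $\lambda$. Otherwise give the scheme weight $\tau=\min_{j\text{ live}}z_j/U_j\le2$ and add $\tau U_j/z_j$ to each $c_j$.

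Some live $c_j$ grows by $1$ in each round, so there are at most $n(B+1)$ rounds. Each round multiplies $\sum_{j\text{ live}}e^{-\varepsilon c_j}$ by at most $e^{-\varepsilon(1-\varepsilon)^2\tau}$. This sum starts at $n$ and is at least $e^{-\varepsilon B}$ before the last round. The total weight is therefore at most $(1+O(\varepsilon))B$. Since every $c_j$ ends at $B$ or more, the normalized mixture is the required policy.

Now run the ellipsoid method on $z$, starting from a ball that contains $[0,V]^n$. If the center is not positive, or the procedure returns $\lambda$, make the corresponding cut. Otherwise record the policy and cut by a supergradient of $f$.

By full revelation, $\mathcal U$ contains a vector whose entries are all at least $c=2^{-\mathrm{poly}(N)}$. So for any $u\in\mathcal U$, only supergradient cuts can remove points of the cube $(1-\varepsilon)u+\varepsilon(0,c]^n$. By a volume count, such a cut occurs within polynomially many steps. Its center satisfies $f(z)\ge f((1-\varepsilon)u)$. Since $f(\alpha y)\ge\alpha f(y)$ for $\alpha\in[0,1]$, the best recorded policy suffices. ∎

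## 3 Warmup: Sums of Logarithmically Many Products

Suppose each of $n$ blocks chooses a point $x_j$ in a nonempty rational polytope $P_j$. For $s=1,\dots,d$ we are given affine functions $F_{js}:P_j\to[0,1]$ and $b_{js}:P_j\to\mathbb R_{\ge0}$. Fix a small constant $\theta$ with $1/\theta$ an integer, and define
$$G_s(x)=\prod_jF_{js}(x_j),\qquad X_s(x)=\sum_j\frac{b_{js}(x_j)}{\max\{F_{js}(x_j),\theta\}},\qquad\Psi(x)=\sum_sG_s(x)X_s(x).$$
In our application, $G_s$ is roughly the probability that nobody exceeds scale $s$. Division by $F_{js}$ removes the winner's own factor.

**Theorem 3.1.** *A point $x$ with $\Psi(x)\ge(1-O(\theta))\max\Psi$ can be found deterministically in time $2^{O_\theta(d)}$ times a polynomial in the input length.*

*Proof.* Let $x^*$ be optimal, with value $\Psi^*$. We may assume $\Psi^*>0$, in which case $|\log\Psi^*|$ is polynomially bounded. To *guess* a quantity means to try all possibilities and keep the best outcome.

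**Step 1: Guessing the terms.** Guess a power of two $\omega\in[\theta\Psi^*/(2d),\theta\Psi^*/d]$. Then guess each $G_s(x^*)X_s(x^*)$, rounded down to a multiple $w_s$ of $\omega$. There are $2^{O_\theta(d)}$ choices for $w$. Discard the terms with $w_s=0$. Then $W:=\sum_sw_s\ge(1-\theta)\Psi^*$.

**Step 2: Guessing the products.** For every feasible $x$,
$$\sum_sw_s\sqrt{G_s(x)/G_s(x^*)}\le2\Psi^*/\theta.\tag{1}$$
Indeed, at the midpoint of $x$ and $x^*$ we have $G_s\ge\sqrt{G_s(x)G_s(x^*)}$ and $X_s\ge\frac12\sum_jb_{js}(x^*_j)\ge\frac\theta2X_s(x^*)$. The midpoint has value at most $\Psi^*$, which gives (1).

Compute a point $x^0$ that maximizes the concave function $\sum_sw_s\ln G_s$ up to an additive $W$. Put $\Delta_s=\ln(G_s(x^0)/G_s(x^*))$. Then $\sum_sw_s\Delta_s\ge-W$, while (1) gives $\sum_sw_s\max\{\Delta_s,0\}\le4\Psi^*/\theta$. Since $w_s\ge\omega$, we get $\sum_s|\Delta_s|=O(d/\theta^2)$.

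So with $2^{O_\theta(d)}$ guesses of the form $g_s=G_s(x^0)(1+\theta)^{k_s}$, $k_s\in\mathbb Z$, we may assume
$$G_s(x^*)\le g_s\le(1+\theta)G_s(x^*).$$

**Step 3: Linearizing.** Let
$$z_s=\ln\frac{G_s(x)}{g_s},\qquad y_{js}(x_j)=\frac{g_s\,b_{js}(x_j)}{w_s\max\{F_{js}(x_j),\theta\}}.$$
Term $s$ equals $w_se^{z_s}\sum_jy_{js}$, and $\sum_jy_{js}(x_j^*)\in[1,3]$. Put $H=4/\theta$. For $Y\in[0,1]$ and real $z$,
$$Ye^z\ge Y(1+z)\ge1+z-H(1-Y)-\max\{1+z-H,0\}\ge1+z-H(1-Y)-2\theta^2e^{z/2}.$$
Together with (1), this shows that whenever $0\le Y_s\le\min\{1,\sum_jy_{js}(x_j)\}$,
$$\Psi(x)\ge\Lambda-4\theta\Psi^*,\qquad\text{where }\Lambda:=\sum_sw_s\big(1+z_s-H(1-Y_s)\big).\tag{2}$$

**Step 4: Finite menus.** Put $\zeta=\theta/H$. Consider the vectors $y\in\mathbb R^d$ with $w_sy_s=k_s\zeta\nu/d$, where the $k_s$ are nonnegative integers of sum at most $2d/\zeta$, and $\nu\in[\zeta W/(2n),3W]$ is a power of two. There are $2^{O_\theta(d)}\log(2n)$ of them.

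For each block $j$ and each such $y$, maximize $\sum_sw_s\ln F_{js}(x_j)$ up to an additive $\theta W/n$, subject to $y_{js}(x_j)\ge y_s$ for all $s$. These constraints are linear. If the value is finite, put $(x_j,y)$ on the menu of $j$. A choice of one entry per block determines $\Lambda$, where $Y_s$ is the sum of the chosen $y_s$, capped at $1$.

Let $\nu_j=\sum_sw_sy_{js}(x_j^*)$, so that $\sum_j\nu_j\le3W$. Round the vector $y_j(x_j^*)$ down using $\nu\in(\nu_j/2,\nu_j]$, or to zero if $\nu_j<\zeta W/n$. The total weighted loss is at most $4\zeta W$. Hence some choice of entries has $\Lambda\ge(1-6\theta)W$.

**Step 5: Randomly rounded counters.** The blocks interact in $\Lambda$ only through the $Y_s$. Cap the coordinates of every menu vector at $1$, which does not change $\Lambda$.

Consider the following Markov decision process. Blocks choose entries in turn. After each choice, every $y_s$ is rounded independently and without bias to an adjacent multiple of $\zeta^2$, and is added to a counter $\tilde Y_s$ capped at $1$. The payoff is $\Lambda$ with $\tilde Y_s$ in place of $Y_s$; its part $\sum_s w_sz_s$ is additive over blocks. There are $(1+\zeta^{-2})^d$ states per block, so backward induction solves the process within the time bound.

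Fix any strategy. Let $S_s$ be the true sum and $E_s$ the accumulated rounding error, both stopped when the true sum first reaches $2$. Then $S_s\le3$, and at the end $|Y_s-\tilde Y_s|\le|E_s|$. Rounding $y_s$ has variance at most $\zeta^2y_s$, so $E_s^2-\zeta^2S_s$ is a supermartingale. Thus $\mathbb E|E_s|\le2\zeta$, and the optimal value of the process is at least $(1-8\theta)W$.

Now follow the optimal strategy. The quantity
$$(\text{conditional expected payoff})-\frac H\zeta\sum_sw_s\big(E_s^2-\zeta^2S_s\big)$$
is a submartingale. At each step, choose one of the at most $2^d$ rounding outcomes that does not decrease it. Since $|E_s|\le\zeta+E_s^2/\zeta$, the final entries have $\Lambda\ge(1-12\theta)W$. The theorem follows from (2). ∎

## 4 The Approximation Scheme: Proof of Theorem 2.1

By Lemma 2.3, we may fix weights $\lambda\ge0$ and maximize $\langle\lambda,U\rangle$.

### 4.1 Pools and Plans

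Let $t_\ell=(1+\varepsilon)^\ell$. The *level* of a number $v$ is the integer $\ell$ with $t_{\ell-1}<v\le t_\ell$. Values have levels $0,\dots,m$, where $m=O(N/\varepsilon)$. Write $D_j(\ell)$ for the probability that $v_j$ has level at most $\ell$. For an interval $I$ of levels, $I^+$ is its top level and $I^-$ is the level just below it.

Let $L=O_\varepsilon(\log N)$ be the least integer with $R:=t_L\ge N^{10}$. A value $v$ is *close* to level $\ell$ if $t_{\ell-3}\le v\le t_{\ell+1}$. It is *remote* for $\ell$ if its level is at most $\ell-L$. Its *nominal value* $v^{(\ell)}$ is $0$ if it is remote, and $v$ otherwise.

Let $e_j$ be the largest level that $v_j$ reaches or exceeds with probability at least $R^{-1/2}$. Agent $j$ is *passive* at all levels up to $e_j-L$.

**Definition (Pool).** A *pool* of agent $j$ at level $\ell$ is one of the following distributions on the support of $D_j$.

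- A *singleton* is one value close to $\ell$.
- A *pair* consists of values $a<b$ with probabilities $\alpha,\beta>0$, whose nominal mean $\alpha a^{(\ell)}+\beta b$ equals $t_{\ell-2}$ or $t_\ell$. If $a$ is remote, we require $\ell\le e_j+L$.

The *rate* $r_p$ of a pool $p$ is $0$ if $j$ is passive at $\ell$. Otherwise it is $\lambda_j$ times the nominal mean.

There are $O(N^3/\varepsilon)$ pools. The definition ensures:

> **(P)** If a pool of agent $j$ at level $\ell$ contains a remote value, then $j$ is passive at all levels up to $\ell-2L$. Replacing that value by any other remote value gives a pool with the same probabilities and rate.

**Definition (Plan).** A *plan* on an interval $I$ splits the part of each $D_j$ with levels in $I$ into pools $p$ at levels in $I$, with masses $x_p$. It also orders these pools totally, consistently with their levels. Mass below $I$ is ranked below all pools, and mass above $I$ is ranked above them.

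Let $F_i(p)$ be the mass of agent $i$ ranked at or below $p$, and $F_i(\ell)$ its mass at levels at most $\ell$. A pool $p$ of agent $j$ *earns*
$$u_p=r_p\,x_p\prod_{i\ne j}F_i(p).$$
The value of the plan is $\sum_pu_p$, and $\mathrm{OPT}(I)$ is the largest value of a plan on $I$.

The value is the expected rate of the highest-ranked realized pool. So it is best to sort each level by rate, and repeated pools can then be merged. In particular, the maximum is attained. Plans on adjacent intervals can be concatenated, and their values add.

To *open* a pair at level $\ell$, we turn each of its values into a singleton. A value close to $\ell$ keeps the pair's position. Any other value *moves* to the bottom of its own level. With $\mu$ the nominal mean, the identity $\alpha(\mu-a^{(\ell)})=\beta(b-\mu)$ gives
$$\beta\le t_\ell/b;\qquad\beta\le\alpha/\varepsilon\ \text{ if $b$ moves};\qquad\alpha a^{(\ell)}\le\beta b/\varepsilon\ \text{ if $a$ moves}.\tag{3}$$

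**Lemma 4.1.** *A plan on $[0,m]$ gives an $O(\varepsilon)$-obedient scheme with $\langle\lambda,U\rangle$ at least the plan's value. Moreover, $\mathrm{OPT}([0,m])\ge(1-\varepsilon)\sup_{u\in\mathcal U}\langle\lambda,u\rangle$.*

*Proof.* For the first claim, signal the pool and select the highest-ranked one. A pool at level $\ell$ has true mean in $[t_{\ell-3},t_{\ell+1}]$, and its true mean is at least its nominal mean.

For the second claim, take an exact scheme and label each signal by the level $\ell$ of its posterior mean. The nominal mean of this posterior lies in $[t_{\ell-2},t_\ell]$ and is at least $1-2/R$ times the true mean. Distributions with nominal mean in that range form a polytope whose vertices are singletons and pairs. Split each signal into such vertices.

For now, ignore passivity and the restriction $\ell\le e_j+L$. The exact receiver always selected an agent with the highest label. Sorting by rate therefore gives value at least $(1-2/R)\langle\lambda,U\rangle$.

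Next open all pairs that violate the restriction. Their nominal value sits on $b$, which does not move down. At levels up to $e_j+L$, the function $F_j$ does not decrease. At higher levels it is now at least $1-R^{-1/2}$, because all values of level at most $e_j$ are placed at levels at most $e_j+L$. So we keep a fraction $(1-R^{-1/2})^n$ of the value.

Finally, put $\pi=\prod_{i\ne j}F_i(e_j-L)$. Agent $j$ earns at most $\lambda_jt_{e_j-L+1}\pi$ at its passive levels. If it switched to full revelation, it would earn at least $\lambda_jt_{e_j-1}R^{-1/2}\pi$ at levels $e_j$ and above. Setting the passive rates to zero thus costs at most $2nR^{-1/2}\,\mathrm{OPT}([0,m])$. The claim follows for large $N$. ∎

### 4.2 Layouts and the Algorithm

We compute a plan for every interval $I$, in order of length, and write $T(I)$ for its value. If $D_j(I^+)=0$ for some $j$, then $\mathrm{OPT}(I)=0$. We use full revelation on such intervals and omit their terms below. The constants $\eta$ and $C$ depend only on $\varepsilon$ and are fixed in Section 4.4.

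**Definition (Layout).** A *layout* of an interval $A$ partitions it into at most $C$ intervals. Each part is labeled a *segment*, a *flat* or a *ladder*. A ladder has at most $3L$ levels, and not all parts are segments.

Each flat carries one *band*, and each level of a ladder carries $10/\eta^2$ ordered bands. A maximal run of flats and ladders is a *zone*. A maximal run of segments is a *gap*.

Segments will reuse plans that have already been computed. Zones are optimized directly.

**Mathematical Program.** Each agent assigns masses to pools in the zones, placing each in a band that belongs to its level. The values of a pool must lie in the pool's own zone, with one exception. A pair at least $2L$ levels above the first level of its zone may take its low value from anywhere in $A$ below the zone. We call such a pair *long*.

All mass whose value lies in a zone must be used. Mass in a segment is either used by long pairs or left *idle* in that segment. These constraints define a polytope for each agent. Only long pairs carry mass across an endpoint of a segment.

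For a band $s$, let $b_{js}$ be the sum of $r_px_p$ over $j$'s pools in $s$. Let $F_{js}$ be $j$'s mass strictly below $s$, including idle mass and mass below $A$. If $s$ is in a ladder, add $\eta$ times $j$'s mass in $s$. For a segment $J$, let $F_j(J^+)$ and $F_j(J^-)$ be the masses that end up at levels at most $J^+$ and $J^-$. The objective is
$$\Psi=\sum_s\sum_j\frac{b_{js}\prod_iF_{is}}{\max\{F_{js},\eta^2D_j(A^+)\}}+\sum_JT(J)\prod_j\frac{F_j(J^+)}{D_j(J^+)}.\tag{4}$$

Divide agent $j$'s functions by $D_j(A^+)$, and add a dummy block with $F\equiv1$ that supplies the segment coefficients. Up to a constant multiple, (4) then has the form of Theorem 3.1, with $\theta=\eta^2$ and $d=O_\varepsilon(\log N)$. So it can be maximized within a factor $1-O(\eta^2)$ in polynomial time.

**Lemma 4.2.** *Any solution of the program can be modified in polynomial time, without decreasing any $b_{js}$, $F_{js}$ or $F_j(J^+)$, so that for all $j$ and $J$,*
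$$F_j(J^-)=\min\{D_j(J^-),F_j(J^+)\}.\tag{5}$$
*No term of (4) decreases.*

*Proof.* Fix $j$ and process the segments from top to bottom. Suppose $J$ has idle mass while a long pair above $J$ uses mass from below $J$. By (P), the pair can use the idle mass instead. The released mass becomes idle if it lies in a segment, and a singleton at its own level otherwise. None of the listed quantities decreases, and each term of (4) is monotone in them.

When no such exchange remains, either $F_j(J^-)=D_j(J^-)$, or $J$ has no idle mass and $F_j(J^-)=F_j(J^+)$. This is (5). Exchanges at lower segments preserve it. ∎

**Lemma 4.3.** *A solution of value $\Psi$ can be turned in polynomial time into a plan on $A$ of value at least $(1-\eta)\Psi$.*

*Proof.* Apply Lemma 4.2. Consider a segment $J$, and let $F^J_j$ denote the cumulative masses in its stored plan. Put $q_j=F_j(J^+)$.

If $q_j=D_j(J^+)$, agent $j$ follows the stored plan. Otherwise $j$ has a long pair above $J$, so by (P) it is passive throughout $J$. Its long pairs need some amount of mass from $J$, and by (P) any values in $J$ will do. Supply this amount from $j$'s highest-ranked pools in the stored plan, and keep the remaining pools.

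By (5), at every position $p$ in $J$ the cumulative mass of $j$ is now at least
$$\min\{F^J_j(p),q_j\}\ge F_j^J(p)\,q_j/D_j(J^+).$$
Only passive agents lost pools, so $J$ earns at least its term in (4).

In the zones, rank the bands in order, and rank the pools of a flat by level. Within a ladder band, rank agents by independent uniform priorities in $[0,1]$. With probability $1-\eta$, agent $j$'s priority exceeds $\eta$. Given such a priority, each rival $i$ is ranked below $j$'s pools in band $s$ independently with probability at least $F_{is}$. So each band earns in expectation at least $1-\eta$ times its term in (4). Sorting each level by rate does at least as well. ∎

**Final Algorithm.** For each interval $I$, in order of length, store the best of the following plans:

- full revelation;
- for each split of $I$ into two intervals, the concatenation of their stored plans;
- for each layout of $I$, the plan given by Theorem 3.1 and Lemma 4.3.

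There are $N^{O_\varepsilon(1)}$ layouts. When forming (4), we round each $T(J)$ down to a fixed polynomial number of bits, with relative error at most $\eta$. Each stored plan is assembled from $O(m+1)$ program solutions, and each of these adds polynomially many bits to the common denominator. The running time is therefore polynomial.

### 4.3 Structure of Optimal Plans

Fix an interval $I$ with $\Phi:=\mathrm{OPT}(I)>0$. Let $x$ be an optimal plan, sorted by rate and without repeated pools. Write $G=\prod_iF_i$ and $G_{-j}=\prod_{i\ne j}F_i$.

Partition $I$ into *windows* from the bottom up. A window starts with $3L$ levels, the last of which we call $\ell_0$. It continues up to and including the first level $\ell$ with $G(\ell)>(8/\varepsilon)G(\ell_0)$. The last window may be cut short by the end of $I$.

The *weight* $w_k$ of window $k$ is the total earning of its pools. Indices outside $I$ have weight $0$. A pair in window $k$ is *tall* if its high value lies in window $k+3$ or above.

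**Lemma 4.4 (Locality).**

*(a) If $p$ is tall, the values that move when $p$ is opened account for at most $\Phi/R$ of $u_p$.*

*(b) If a pool in window $k$ is not tall and has a value in window $k'<k$, then*
$$\sum_{k'<i<k-1}w_i\le\frac{w_k+w_{k+1}+w_{k+2}}{\varepsilon}.$$

*Proof.* (a) Let $p$ belong to agent $j$ and window $k$, and let $\hat u$ be the earning in question. We may assume $u_p>0$, so $j$ is not passive at or above $p$. Let $c$ and $c'$ be the top levels of windows $k+1$ and $k+2$. Then $G(c')>(8/\varepsilon)G(c)$.

Suppose $F_j(c')\ge2F_j(c)$. Then $j$ has mass at least $x_p$ in window $k+2$, at rates at least $Rr_p$. That mass earns at least $Ru_p$, so $u_p\le\Phi/R$.

Otherwise $G_{-j}(c')\ge(4/\varepsilon)G_{-j}(p)$. By (3), $\hat u\le(2/\varepsilon)\lambda_j\beta b\,x_pG_{-j}(p)$. So if we open $p$, its high value earns at least $2\hat u$, and $j$ gains at least $\hat u$. Since $\beta\le1/R$, the other agents lose at most a $1/R$ fraction of their earnings. Optimality gives $\hat u\le\Phi/R$.

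(b) If the sum is nonempty, the pool is a pair $p$ with a remote low value. By (P), its owner $j$ is passive in the windows of the sum, so all earnings there belong to other agents.

Open $p$. Throughout those windows $F_j$ rises by $\alpha x_p$ from a value at most $F_j(p)$. They gain at least $\alpha x_p/F_j(p)$ times their weight. Agent $j$ loses nothing, because the low value had nominal value zero.

Other agents lose only if $b$ moves, and only at positions above $p$ in windows $k,k+1,k+2$. They lose at most a fraction $\beta x_p/F_j(p)$ of their earnings there. Optimality and (3) give the claim. ∎

### 4.4 Analysis

**Proposition 4.5.** *For every interval $I$, we have $T(I)\ge(1-2\varepsilon)\mathrm{OPT}(I)$.*

Theorem 2.1 follows from this proposition and Lemmas 2.3 and 4.1.

*Proof.* We use induction on the length of $I$, with the notation of Section 4.3. The recursion can be deep, so we cannot afford a fixed relative loss in each step. Instead we handle some weight $h$ directly, and charge all losses of this step to it.

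Choose constants in the following order.

- $Q$ is an integer with $(1+\varepsilon)^Q>K:=1+44Q/\varepsilon$.
- $\eta$ is a sufficiently small multiple of $\varepsilon/K$, with $1/\eta$ an integer.
- $\gamma=\varepsilon\eta^3$, and $r_0$ is an integer with $\gamma\sum_{r\le r_0}1/r>K$.
- $C$ is a sufficiently large multiple of $r_0/\eta^2$.

Constants hidden in $O(\cdot)$ below are absolute. Let $M\ge\Phi/(m+1)$ be the largest window weight.

**Step 1: Choosing the zones.** Let $A_0$ be a window of weight $M$. Obtain $A_{i+1}$ from $A_i$ by adding, on each side, the fewest windows of total weight at least $10M/\varepsilon$, stopping early at an end of $I$. Then $A_{2Q}$ weighs at most $KM$.

Sort the windows of $A_{2Q}$ by decreasing weight, with $A_0$ first, and pad the list with zeros. By the choice of $r_0$, there is $r\le r_0$ such that the $(r+1)$st weight is at most $\bar w:=\gamma M/r$. Call the first $r$ windows *heavy*.

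The heavy weight $h_i$ inside $A_i$ lies in $[M,KM]$. So $h_{i+1}\le(1+\varepsilon)h_{i-1}$ for some $1\le i<2Q$. Put
$$A=A_i,\qquad A_{\rm out}=A_{i+1},\qquad h=h_{i-1}\ge M.$$
Call the heavy windows of $A_{i-1}$ *anchors*. The other heavy windows of $A_{\rm out}$ weigh at most $\varepsilon h$ in total.

The zones are the maximal runs formed by the windows $k-3,\dots,k+2$ of $I$, over all anchors $k$. They lie in $A$. The remaining runs of $A$ are the gaps.

Open all tall pairs. Every pool in a window $k$ now has its values in windows at most $k+2$, and satisfies Lemma 4.4(b) with the original weights. Call a pool *core* if it lies in window $k-2$, $k-1$ or $k$ for some anchor $k$.

A core pool has no value above its zone. It also has no value below $A$, since Lemma 4.4(b) would then give $10M/\varepsilon-3M\le3M/\varepsilon$. If it has a value below its zone, it is at least $3L$ levels above the zone's first level, so it is a long pair. Thus the program on $A$ permits all core pools.

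**Step 2: Choosing the segments.** Fix a gap $\Gamma$. Let $q_j$ be $D_j(\Gamma^+)$ minus the mass of $j$ that core pools above $\Gamma$ take from levels at most $\Gamma^+$. Define the nonincreasing function
$$\rho(\ell)=\prod_j\min\{1,q_j/D_j(\ell)\},$$
where a factor with $D_j(\ell)=0$ is $1$.

Classify the window boundaries of $\Gamma$ by $\lfloor\eta^{-1}\ln\rho\rfloor$, except that all boundaries with $\rho\le\eta$ form one class. A window whose two boundaries lie in different classes is *exceptional*. There are $O(\eta^{-2})$ such windows in the gap, and each becomes a segment. The runs between them are the other segments. Each of the latter satisfies
$$\rho(J^-)\le\eta\qquad\text{or}\qquad\rho(J^+)\ge e^{-\eta}\rho(J^-).\tag{6}$$

**Step 3: Cutting.** The endpoints of zones and segments form $O(r/\eta^2)$ *cuts*, which include both ends of $A$. A pool *crosses* a cut if one of its values lies on the other side.

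*Dissolve* every non-core pool that crosses a cut, by sending each of its values to the bottom of its own level as a singleton. Call the resulting plan $x'$. A dissolved pool in window $k$ *harms* windows $k,k+1,k+2$. No anchor is harmed.

We bound the harmed weight. Consider a cut just above window $c$. A pool that crosses it lies in a window $k\ge c-1$, and by Lemma 4.4(b),
$$\sum_{c<i<k-1}w_i\le(w_k+w_{k+1}+w_{k+2})/\varepsilon.\tag{7}$$
The right side is at most $3M/\varepsilon$, so all harmed windows lie in $A_{\rm out}$.

The dissolved pools for which one of $k,k+1,k+2$ is heavy harm at most $5r$ windows altogether. For the others, apply (7) with the largest such $k$ at each cut. The non-heavy windows they harm weigh at most $3\bar w/\varepsilon+6\bar w$ per cut.

Call a window *good* if it is neither harmed nor exceptional. The windows that are not good have total weight at most
$$\varepsilon h+O\!\left(\frac{r\bar w}{\varepsilon\eta^2}\right)=\varepsilon h+O(\eta M).\tag{8}$$

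We will also use the following property.

> **(S)** Take any point of the order of $x$ in an unharmed window, including the window's lower end. At least a $1-1/R$ fraction of the mass that an agent has below this point in $x$ is still below it in $x'$.

Indeed, opening a tall pair moves at most a $1/R$ fraction of it upward. A dissolved pool that sends mass past the point would harm the window.

By (S) and Lemma 4.4(a), the unharmed windows together lose at most $O(N^3/\varepsilon)\cdot\Phi/R\le\eta M$ in passing from $x$ to $x'$.

**Step 4: The outside and the segments.** No pool of $x'$ crosses an end of $A$. So $x'$ restricts to plans on the parts $I_1$ and $I_2$ of $I$ below and above $A$. Hence
$$\mathrm{OPT}(I_1)+\mathrm{OPT}(I_2)\ge(\text{good weight outside }A)-\eta M.\tag{9}$$
By concatenation, $\mathrm{OPT}(I_1)+\mathrm{OPT}(A)+\mathrm{OPT}(I_2)\le\Phi$. All windows outside $A_{\rm out}$ are good, so $\mathrm{OPT}(A)\le2KM$.

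Next we claim that a segment $J$ earns at most $\rho(J^-)\,\mathrm{OPT}(J)$ in $x'$. Form a plan on $J$ from the pools of $x'$ in $J$, adding as singletons the mass that long pairs took from $J$. Let $\hat F_j$ and $F_j'$ be the cumulative masses of this plan and of $x'$. Throughout $J$ we have $\hat F_j\ge\max\{F'_j,D_j(J^-)\}$ and $F'_j\le q_j$. Therefore
$$F'_j\le\hat F_j\cdot\min\{1,q_j/D_j(J^-)\}.$$
An agent with a positive rate in $J$ has $q_j=D_j(\Gamma^+)$ by (P), so its own factor is $1$. Multiplying over its rivals proves the claim.

Now form a solution of the program on $A$. Keep the pools of $x'$ in the zones, in bands specified in Step 5, and leave the remaining segment mass idle. Apply Lemma 4.2. Iterating (5) down each gap gives $F_j(J^+)\ge\min\{D_j(J^+),q_j\}$. By induction, the term of $J$ in (4) is at least
$$\rho(J^+)\,T(J)\ge(1-2\varepsilon)\rho(J^+)\,\mathrm{OPT}(J).$$
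Segments with $\rho(J^-)\le\eta$ earn at most $\eta\,\mathrm{OPT}(A)$ in total in $x'$. With (6), we conclude that
$$\text{segment terms}\ge(1-2\varepsilon)(\text{good weight in gaps})-O(\eta KM).\tag{10}$$

**Step 5: The zones.** Consider a window in a zone. Its first $3L$ levels form a ladder, and its last level, if it comes later, is a one-level ladder. At the levels in between, $G$ lies in $[G(\ell_0),(8/\varepsilon)G(\ell_0)]$.

If $G(\ell_0)=0$, these levels earn nothing and form one flat. Otherwise, each level at which $\lfloor\eta^{-1}\ln G\rfloor$ changes becomes a one-level ladder, and the runs in between become flats. The layout has $O(r/\eta^2)\le C$ parts.

Consider a ladder level $\ell$. Put the pools with $G(p)\le\eta G(\ell)$ in the first band. Each pool earns its rate times the increase of $G$ at its position, and the rates are sorted. So these pools account for at most an $\eta$ fraction of the level's earnings.

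Each remaining pool at which $\lfloor\eta^{-1}\ln G\rfloor$ changes gets its own band. The runs in between form the other bands. This uses at most $10/\eta^2$ bands. Pools of $x'$ inherit bands from their positions, and moved values go to the first band of their level or flat.

Let $p$ be a pool of $x$ with $u_p>0$, owned by $j$ and lying in an unharmed window. Suppose its band $s$ is not the first band of a ladder level. Either $p$ is the only pool of $x$ in $s$, or $G$ grows by a factor at most $e^\eta$ across $s$. In both cases, (S) gives
$$\prod_{i\ne j}F_{is}\ge(1-O(\eta))\,G_{-j}(p)\qquad\text{and}\qquad F_{js}\ge\frac\eta2F_j(p).$$
If $F_j(p)\ge2\eta D_j(I^+)$, the denominator in (4) therefore equals $F_{js}$. The part of $p$ that did not move then contributes at least $1-O(\eta)$ times its earning in $x$.

It remains to bound the earnings of pools in $A$ with $F_j(p)<2\eta D_j(I^+)$. Let $\sigma_j$ be the earning per unit mass of agent $j$'s highest such pool. Going up the order, an agent's rate never falls below half of an earlier rate. So these pools earn at most $4\eta\sigma_jD_j(I^+)$.

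Agent $j$ has mass at least $D_j(I^+)/2$ ranked higher within $I$. That mass earns at least $\sigma_j/2$ per unit inside $A_{\rm out}$, and at least $R\sigma_j$ per unit beyond it. Hence
$$\sum_j\sigma_jD_j(I^+)/2\le2KM+\Phi/R,$$
and the pools in question earn $O(\eta KM)$ in total. Since Lemma 4.2 decreases no term,
$$\text{band terms}\ge(\text{good weight in zones})-O(\eta KM).\tag{11}$$

**Step 6: Summing up.** The algorithm tries this layout of $A$. The bounds (10) and (11) total at most $KM$, so Theorem 3.1 and Lemma 4.3 cost a further $O(\eta KM)$. Apply the induction hypothesis to (9). The anchors are good and lie in zones, so their weight $h$ is not multiplied by $1-2\varepsilon$. Using (8),
$$\begin{aligned}
T(I)&\ge T(I_1)+T(A)+T(I_2)\\
&\ge(1-2\varepsilon)(\text{total good weight})+2\varepsilon h-O(\eta KM)\\
&\ge(1-2\varepsilon)\Phi+\varepsilon h-O(\eta KM).
\end{aligned}$$
Since $h\ge M$, our choice of $\eta$ makes this at least $(1-2\varepsilon)\Phi$. ∎

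## 5 Extension to Top-$k$ Selection: Proof of Theorem 2.2

Lemma 2.3 applies unchanged, so fix $\lambda$. In this section $\eta$ is a small multiple of $\varepsilon$.

**Ranks.** Merge each agent's signals by level. The possible rules of an agent then form a polytope, in which the signal of level $\ell$ has mean in $[t_{\ell-1},t_\ell]$. Order the *ranks* $(\ell,j)$ by $\ell$ and then by $\lambda_j$. Select the $k$ highest realized ranks, and credit $\lambda_jt_{\ell-1}$ for selecting $(\ell,j)$. This is $\varepsilon$-obedient and loses at most a factor $1+\varepsilon$. Fix an optimal choice of rules.

**Bands.** Let $S(r)$ count the agents strictly above rank $r$. Put $\Pi(r)=\Pr[S(r)<k]$ and $\psi(r)=\mathbb E\max\{k-S(r),0\}$. Let $\pi_j(r)\ge\Pi(r)$ be the probability that fewer than $k$ agents other than $j$ are above $r$.

Let $r_\ell$ be the top rank of level $\ell$. Ignore the ranks of that level with $\psi(r)\le\eta\psi(r_\ell)$. They receive at most an $\eta$ fraction of the level's selections, at its lowest credits. Also ignore a rank if its owner lies at or below it with probability less than $\eta$. This loses an $O(\eta)$ fraction of each agent's credit.

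A sum of independent Bernoulli variables has a log-concave law, so raising a success probability raises the law in the likelihood ratio order. Hence $\psi/\Pi=\mathbb E[k-S\mid S<k]$ does not increase as we move down. The remaining ranks therefore have $\Pi(r)\ge\eta\Pi(r_\ell)$. They can be covered by $O_\eta(1)$ runs per level, called bands, in each of which $\Pi$ varies by a factor at most $1+\eta^2$.

Let $r$ be a remaining rank of agent $j$, and let $r'$ be the lowest rank of its band. Conditioning on whether $j$ is above $r$ gives
$$\eta\big(\pi_j(r)-\pi_j(r')\big)\le\Pi(r)-\Pi(r')\le\eta^2\pi_j(r).$$
So, after guessing the $d=O_\varepsilon(1+\log V)$ bands, it suffices to maximize a sum of $d$ terms of the form
$$\sum_jb_j\Pr\Big[\sum_{i\ne j}\mathrm{Bernoulli}(a_i)<k\Big].\tag{12}$$
Here $a_i$ is the probability that $i$ is above $r'$, and $b_j$ is $j$'s credit-weighted mass in the band. Both are linear in the agent's rule. For every choice of rules, the sum is a lower bound on the total credit.

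**Menus.** Put $\tau=2^{-\mathrm{poly}(N)}$. Raise each $1-a_j$ to at least $\tau$, then round it down to a power of $1-\eta/n$. Round each $b_j$ down to a power of $1-\eta$, or to zero if it is below $\tau\max_i\lambda_i$. This costs a factor $1-O(\eta)$ and an additive error. The additive error is negligible, because full revelation earns at least $2^{-\mathrm{poly}(N)}\max_i\lambda_i$ and $\tau$ can be taken much smaller.

Linear programming decides which rounded vectors a rule can match or improve, with tolerance $\tau$ on $a_j$. Each agent thus has a menu of $N^{O_\eta(d)}$ entries.

**Tilting.** Fix a term (12). For $\vartheta\in(0,1]$, put $c_j=1-a_j+\vartheta a_j$ and $q_j=\vartheta a_j/c_j$. Guess $\vartheta$ so that, at the best choice of entries, $\bar q:=\sum_jq_j$ satisfies
$$\bar q\in[k-0.6,\,k-0.4],\qquad\text{or}\qquad\vartheta=1\text{ and }\bar q\le k-0.4.$$
Polynomially many powers of $1-1/(10n)$ suffice. Also guess an integer $\sigma$ within a factor $2$ of $(1+\sum_jq_j(1-q_j))^{1/2}$.

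Let $Z=\prod_jc_j$ and $B=\sum_jb_j/c_j$. Let $\mu$ be the law of $\sum_{i\ne j}\mathrm{Bernoulli}(q_i)$ when $j$ is drawn with probability $b_j/(c_jB)$. Then (12) equals
$$ZB\vartheta^{1-k}\,\mathbb E_\mu\kappa,\qquad\text{where }\kappa(t)=\vartheta^{k-1-t}\,\mathbf 1\{t<k\}.$$
Let $\bar\kappa$ be the average of $\vartheta^u$ over integers $0\le u<\sigma$. We claim that $\mathbb E_\mu\kappa=\Omega(\bar\kappa)$.

In the first case, each leave-one-out sum $S$ has mean within $0.6$ of $k-1$. For a Bernoulli sum, point probabilities differ from the matching normal density by $O(1/\mathrm{Var}\,S)$; see [Pit97]. So if $\sigma$ exceeds an absolute constant, each of $k-\sigma,\dots,k-1$ has probability $\Omega(1/\sigma)$, and the claim follows.

If $\sigma$ is bounded, Cauchy–Schwarz shows that $S\le k-1$ and $S\ge k-1$ each have probability $\Omega(1)$. As the variance is bounded, each event contains an atom of mass $\Omega(1)$. Unimodality gives $\Pr[S=k-1]=\Omega(1)$, which proves the claim.

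In the second case $\bar\kappa=1$. Raise the success probabilities until the mean of $S$ is within $0.6$ of $k-1$. This only lowers $\Pr[S<k]$, and the same arguments show that it remains $\Omega(1)$.

**Dynamic Program.** Add the agents one at a time. For each term, track:

- $\ln Z$ and $\ln B$, with $B=0$ treated as a separate value;
- $\sum_jq_j$ and $\sum_jq_j(1-q_j)$;
- $\varphi(\xi)=\prod_j\varphi_j(\xi)$, where $\varphi_j(\xi)=1-q_j+q_je^{\mathrm i\xi}$, and the characteristic function $\hat\mu(\xi)$, at all multiples $\xi$ of $\eta^4/\sigma$ with $|\xi|\le1/(\eta\sigma)$.

After each agent, keep one partial solution per grid cell of side $\eta^4/n^2$. There are $N^{O_\eta(d)}$ cells.

Adding agent $j$ replaces $\hat\mu$ by a convex combination of $\hat\mu\varphi_j$ and $\varphi$, with weights that are $1$-Lipschitz in $\ln B$. The other updates are nonexpansive. So some final solution matches every statistic of the best choice within $O(\eta^4)$. Fix a term that is positive for the best choice, and let $\mu'$ be its law in this final solution.

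Both $\mu$ and $\mu'$ have second moment $O(\sigma^2)$ about $\bar q$. Their characteristic functions, centered at $\bar q$, are therefore $O(\sigma)$-Lipschitz. They are also $O(e^{-\Omega(\sigma^2\xi^2)})$ on $[-\pi,\pi]$, because $|\varphi_j(\xi)|^2=1-2q_j(1-q_j)(1-\cos\xi)$. Fourier inversion gives
$$|\mu(t)-\mu'(t)|=O(\eta^3/\sigma)\qquad\text{for all }t.$$

On the integers within $\sigma/\eta$ of $\bar q$, the function $\kappa$ sums to $O(\sigma\bar\kappa/\eta)$. Elsewhere $\kappa\le\bar\kappa$, and both laws have mass $O(\eta^2)$ by Chebyshev's inequality. Hence
$$|\mathbb E_\mu\kappa-\mathbb E_{\mu'}\kappa|=O(\eta^2\bar\kappa)=O(\eta^2)\,\mathbb E_\mu\kappa.$$
Every term is thus preserved within a factor $1-O(\eta^2)$. We evaluate all final solutions exactly and return the best. ∎

## 6 Open Directions

The exponent in Theorem 2.1 grows quickly as $\varepsilon$ shrinks. Is there a scheme with running time $g(\varepsilon)\cdot\mathrm{poly}(N)$?

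For top-$k$ selection, our running time is polynomial only for bounded $V$, and quasi-polynomial when $V$ is polynomial. The recursion of Section 4 relies on the winning probability being a product over rivals, and we do not know how to extend it even to $k=2$. It would also be useful to know which of the polymatroid constraints of [BMSZ25] admit an approximation scheme.
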